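\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dia}[1]{\langle{#1}\rangle}
\newcommand{\nm}[1]{\ulcorner{#1}\urcorner}
\newcommand{\nni}{\not\ni}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\At}{\mathit{At}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\New}{\mathit{New}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Suc}{\mathit{Suc}}

\begin{document}
\title{Non-normal logics: proper display calculi\\ for all axiomatic extensions}
\author{Claude}
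\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a proper two-type display calculus for every axiomatic extension of classical modal logic, monotone modal logic and the conditional logic CK. Each axiom, whatever its shape, contributes one analytic structural rule. Soundness, completeness, conservativity, cut elimination and the subformula property hold without any assumption on the logic. The construction modifies that of Chen, Greco, Palmigiano and Tzimoulis by adding structural connectives and changing the translation of atoms, and we show why both changes are needed. We also prove that a normal logic has a finite proper display calculus with auxiliary types exactly when it is determined by a recursively enumerable first-order theory. It follows that our translation admits a finite calculus for precisely the recursively enumerable non-normal logics.

\medskip\noindent\textbf{Keywords:} Non-normal modal logic $\cdot$ Conditional logic $\cdot$ Proper display calculi.
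\end{abstract}

\section{Introduction}

We call \emph{non-normal} the logics of Boolean algebras with further operations that need not obey any distribution law. Standard examples are classical and monotone modal logic \cite{Che80} and the conditional logic CK \cite{Che75}. A basic problem in their proof theory is modularity: one wants to add a rule for each new axiom without having to prove cut elimination again.

Chen, Greco, Palmigiano and Tzimoulis \cite{CGPT} translate monotone and conditional logic into normal logics with two types, for states and for neighbourhoods. Axioms whose translations are \emph{analytic inductive} then yield rules of proper display calculi. This leaves out the axioms 4, $4'$, 5, B and a conditional version of T. Classical modal logic and non-Boolean bases are listed in \cite{CGPT} as open directions. The restriction on axioms reflects the known characterizations of proper displayability in a fixed language \cite{Kra,CR,GMPTZ}. To our knowledge, the widest class since reached by display methods is that of the \emph{inductive} axioms, for which De Domenico, Greco and Palmigiano \cite{DGP} use higher-level rules. In other formalisms, there are sequent calculi for particular monotone logics \cite{Ind}, and labelled calculi for neighbourhood semantics \cite{Neg} and for arbitrary first-order frame conditions \cite{DN}. None of these methods applies to arbitrary axioms.

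In this paper we remove the restriction, using only ordinary analytic rules. We start from the formula $[\ni]A\cap[{\nni}\rangle A$, used in \cite{CGPT} to translate antecedents of conditionals. It holds at the neighbourhoods that \emph{name} $A$. Once the connectives are lifted to neighbourhoods, the named sets form a general frame, and validity on a general frame is a first-order matter. The obstacle is that analytic rules express only positive conditions with acyclic antecedents. They cannot even say that $\ni$ and $\nni$ are disjoint. We show that it is enough to propagate the property of being a name. We obtain:
\begin{enumerate}
\item[(a)] a proper two-type display calculus for every axiomatic extension in any non-normal signature, with one rule per axiom (Theorem \ref{thm:main}), and likewise for every variety of bounded lattice expansions (Corollary \ref{cor:lattice});
\item[(b)] a characterization of the normal logics that have a finite proper display calculus with auxiliary types and connectives (Theorem \ref{thm:char});
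\item[(c)] the exact range of finite calculi, both for our translation and for that of \cite{CGPT}; the latter range includes each of 4, $4'$, 5 and B (Corollaries \ref{cor:re} and \ref{cor:tau});
\item[(d)] proofs that (a) fails for the translation of \cite{CGPT}, and that it fails in the structural language of \cite{CGPT} if the rules are to be sound on the intended frames (Propositions \ref{prop:GL} and \ref{prop:C}).
\end{enumerate}
In particular, (a) covers the logics that are incomplete for neighbourhood frames \cite{Ger}.

Several ingredients are borrowed. The decomposition of non-normal operators into normal ones goes back to \cite{GH,KW,Han}, and the first-order reading of general frames to \cite{Tho}. Our treatment of atoms resembles the clause $p\mapsto\Box p$ of the G\"odel translation. The proof of (b) draws on finite axiomatizability with additional predicates \cite{Kle,CV} and on the study of bounded morphic images of elementary classes \cite{Gol,Hod}. Its closest relative is the result of \cite{DN} for labelled calculi, where antecedents may contain cycles.

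\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes notation. Section \ref{sec:sem} studies named sets, Section \ref{sec:emb} defines the translation, and Section \ref{sec:corr} assigns a first-order condition to each axiom. The calculi are presented in Section \ref{sec:calc}, and their properties are proved in Section \ref{sec:prop}. Section \ref{sec:scope} contains (b)--(d), and Section \ref{sec:concl} concludes. Two proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-normal logics}

\paragraph{Syntax.} Fix a language $\cL$ built from countably many atoms with $\bot,\neg,\wedge$ and finitely many further connectives. Each of these is declared to be \emph{classical} (written $f$, of any arity), \emph{monotone} (written $\nabla$, unary) or \emph{conditional} (written $>$, binary). We let $g$ range over all connectives, including the Boolean ones, and $\xi$ over sequents $\varphi\vdash\psi$. We name axioms as in \cite{CGPT}, writing $\Diamond$ for $\neg\nabla\neg$:
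\[
\begin{array}{lll}
\text{N: }\top\vdash\nabla\top & \text{P: }\nabla\bot\vdash\bot & \text{C: }\nabla p\wedge\nabla q\vdash\nabla(p\wedge q)\\
\text{T: }\nabla p\vdash p & \text{D: }\nabla p\vdash\Diamond p & \text{B: }p\vdash\nabla\Diamond p\\
\text{4: }\nabla\nabla p\vdash\nabla p\quad & 4'\text{: }\nabla p\vdash\nabla\nabla p\quad & \text{5: }\Diamond p\vdash\nabla\Diamond p.
\end{array}
\]

\paragraph{Algebraic semantics.} An \emph{$\cL$-algebra} is a Boolean algebra with an operation for each further connective, where each $\nabla$ is monotone and each $>$ preserves finite meets in its second coordinate. For a set $\Sigma$ of sequents, $\bL(\Sigma)$ is the set of sequents valid in all $\cL$-algebras that validate $\Sigma$. By the Lindenbaum--Tarski construction, this is the logic axiomatized by $\Sigma$ over the usual Hilbert system. When the only further connective is a unary $f$, or $\nabla$, or $>$, the logic $\bL(\varnothing)$ is E, M or CK, respectively.

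\paragraph{Frames.} An \emph{$\cL$-frame} $\bF$ is a nonempty set $W$ with an $\cL$-algebra $\bF^*$ on $\mathcal P(W)$ in which each $>$ preserves all meets in its second coordinate. In the three cases just mentioned, these are the neighbourhood frames, the monotone neighbourhood frames and the selection function frames.

\subsection{Proper display calculi and primitive sentences}

A \emph{signature} $\sigma$ consists of types and typed relation symbols. A \emph{$\sigma$-frame} is a structure for it; domains may be empty. A relation $R$ has a \emph{diamond} in each coordinate $i$, which sends sets $(P_j)_{j\ne i}$ to
\[\{z_i\mid R(z_0,\dots,z_n)\text{ for some }z_j\in P_j\ (j\neq i)\}.\]
Formulas are built from typed atoms, the Boolean connectives of each type and the diamonds. Boxes and residuals are definable, and may equally be taken as primitive.

The basic display calculus for $\sigma$ \cite{GMPTZ,BGPTW} has Boolean rules in each type, structural counterparts of the connectives and their residuals, display postulates and logical rules. We use the same symbol for a logical connective and its structural counterpart. Structural diamonds, $\wedge$ and $\top$ occur in precedent position, and their duals in succedent position.

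An \emph{analytic structural rule} is built from structure variables and structural connectives. No variable occurs twice in its conclusion, and each variable of a premise occurs in the conclusion with the same type and position. A \emph{proper display calculus} is here a basic calculus extended by such rules. It is \emph{finite} if its signature and its set of rules are finite. By Belnap's metatheorem in its multi-type form \cite{Bel,Wan,FGKPS}, every such calculus has cut elimination and the subformula property. Hence \emph{auxiliary} connectives, those absent from the sequents to be derived, need only be structural.

A calculus \emph{displays} $\bL$ \emph{via} a translation $t$ if, for every $\xi$, it derives $t(\xi)$ exactly when $\xi\in\bL$.

A conjunction of relational atoms is a \emph{forest} if its incidence multigraph is acyclic. This graph has the variables and the atoms as vertices, and one edge for each argument place. Adapting Kracht's terminology \cite{Kra}, we call a sentence \emph{primitive} if it has the form
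\[\forall\bar x\,(\alpha\to\beta_1\vee\dots\vee\beta_m),\qquad m\ge 0,\]
where $\alpha$ is a forest on $\bar x$, and each $\beta_j$ is $\exists\bar y(\gamma_j\wedge\varepsilon_j)$ for a forest $\gamma_j$ on $\bar y$ and a conjunction $\varepsilon_j$ of equations $y=x$, with $y$ in $\bar y$ and $x$ in $\bar x$. We omit the universal quantifiers and substitute the equations away. Thus a disjunct is allowed if it becomes a forest when all occurrences of universal variables are made distinct.

The next lemma is a multi-type form of known results \cite{Kra,GMPTZ}. It is proved in Appendix \ref{app:A}.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The frames validating an analytic structural rule are the models of a primitive sentence.
\item A sequent of formulas is derivable in a proper display calculus iff it is valid on all frames validating the rules.
\item For every set $\Pi$ of primitive $\sigma$-sentences, some proper display calculus $\D(\Pi)$ derives exactly those $\sigma$-sequents that are valid on all models of $\Pi$. It has the same types as $\sigma$, and one auxiliary relation $U$ for each pair of types. Its rules are valid on the models of $\Pi$ when $U$ is read as the universal relation. It is finite if $\sigma$ and $\Pi$ are.
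\end{enumerate}
\end{lem}

\section{Semantic analysis}\label{sec:sem}

\subsection{Named sets}

The signature $\sigma_0$ has types $\mathsf S$ and $\mathsf N$, with domains $X$ and $Y$. We assume $X\neq\varnothing$, since otherwise every sequent of type $\mathsf S$ is valid. There are relations ${\ni},{\nni}\subseteq Y\times X$, and
\[\nu_f\subseteq X\times Y^n,\qquad \nu,\nu^c\subseteq X\times Y,\qquad T\subseteq X\times Y\times X\]
for each $n$-ary $f$, each $\nabla$ and each $>$, respectively. The relations $\nni$ and $\nu^c$ are not assumed to be the complements of $\ni$ and $\nu$. The signature $\sigma_1$ adds a relation $G_g\subseteq Y\times Y^n$ for each $n$-ary connective $g$.

For a relation $R$, we write $\dia R$ for the diamond with values in the first coordinate, and $[R]$ for the dual box. We write $\in$ and $\notin$ for the converses of $\ni$ and $\nni$ inside these brackets. As in \cite{CGPT}, $[{\nni}\rangle P$ is the complement of $\dia{\nni}P$, and $B\vartriangleright Q$ is the complement of $\dia T(B,X\setminus Q)$.

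\begin{defn}
An element $a\in Y$ \emph{names} $P\subseteq X$ if, for all $x$, $a\ni x$ implies $x\in P$, and $a\nni x$ implies $x\notin P$. The set of names of $P$ is $\nm P:=[\ni]P\cap[{\nni}\rangle P$.
\end{defn}

On a frame $\bK$, interpret the Boolean connectives set-theoretically on $\mathcal P(X)$, and put
\begin{align*}
\nabla_1P&:=\dia\nu[\ni]P, & f^{\bK}(\bar P)&:=\dia{\nu_f}(\nm{P_1},\dots,\nm{P_n}),\\
\nabla_2P&:=[\nu^c]\dia{\nni}P, & P>^{\bK}Q&:=\nm P\vartriangleright Q,
\end{align*}
and $\nabla^{\bK}:=\nabla_1$. Let $a\# b$ abbreviate $\exists z(a\ni z\wedge b\nni z)\vee\exists z(a\nni z\wedge b\ni z)$.

\begin{defn}
The set $\Pi_0$ consists of the following sentences, where $x,z$ have type $\mathsf S$ and $a,b,c,d$ have type $\mathsf N$.
\[
\begin{array}{ll}
(\mathrm{Tot}) & a\ni x\ \vee\ a\nni x\\
(\mathrm{Ex}_g) & \forall x\forall\bar a\,\exists c\,G_g(c,\bar a)\\
(\bot) & G_\bot(c)\wedge c\ni x\to\bot\\
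(\neg^+) & G_\neg(c,a)\wedge c\ni x\to a\nni x\\
(\neg^-) & G_\neg(c,a)\wedge c\nni x\to a\ni x\\
(\wedge^+) & G_\wedge(c,a,b)\wedge c\ni x\to a\ni x\wedge b\ni x\\
(\wedge^-) & G_\wedge(c,a,b)\wedge c\nni x\to a\nni x\vee b\nni x\\
(f^+) & G_f(c,\bar a)\wedge c\ni x\to\nu_f(x,\bar a)\\
(f^-) & G_f(c,\bar a)\wedge c\nni x\wedge\nu_f(x,\bar b)\to\bigvee_i a_i\#b_i\\
(\nabla^+) & G_\nabla(c,a)\wedge c\ni x\to x\,\nu\,a\\
(\nabla^-) & G_\nabla(c,a)\wedge c\nni x\to x\,\nu^c\,a\\
(\mathrm{Mon}) & x\,\nu\,a\wedge x\,\nu^c\,b\to\exists z(a\ni z\wedge b\nni z)\\
(>^+) & G_>(c,a,b)\wedge c\ni x\wedge T(x,d,z)\to a\#d\vee b\ni z\\
(>^-) & G_>(c,a,b)\wedge c\nni x\to\exists z(T(x,a,z)\wedge b\nni z).
\end{array}
\]
\end{defn}
By inspection, all of them are primitive.

\begin{lem}\label{lem:names}
Let $\bK\models\Pi_0$.
\begin{enumerate}
\item If $a$ names $P$, then $P=\{x\mid a\ni x\}$. If $b$ also names $P$, then $a\#b$ fails.
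\item $\nabla_1P\subseteq\nabla_2P$ for all $P\subseteq X$. This uses only $(\mathrm{Mon})$.
\item If each $a_i$ names $P_i$ and $G_g(c,\bar a)$, then $c$ names $g^{\bK}(\bar P)$.
\item The named sets form an $\cL$-algebra $\bK^\natural$, on which $\nabla_1=\nabla_2$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $x\in P$, then $a\nni x$ fails, so $a\ni x$ by (Tot). The reverse inclusion holds by definition. A witness for $a\#b$ would lie both inside and outside $P$.

2. Let $x\,\nu\,a$ with $a\in[\ni]P$, and let $x\,\nu^c\,b$. By (Mon), $b\nni z$ for some $z$ with $a\ni z$, and so $z\in P$. Hence $b\in\dia{\nni}P$.

3. The Boolean cases are immediate from the corresponding sentences.

Let $g=f$. If $c\ni x$, then $\nu_f(x,\bar a)$, so $x\in f^{\bK}(\bar P)$. Suppose that $c\nni x$ and $x\in f^{\bK}(\bar P)$. Then $\nu_f(x,\bar b)$ for some names $b_i$ of the $P_i$. By $(f^-)$, some $a_i\#b_i$ holds, contrary to item 1.

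Let $g=\nabla$, and let $a$ name $P$. Then $a\in[\ni]P$ and $a\notin\dia{\nni}P$. So $c\ni x$ gives $x\in\nabla_1P$ by $(\nabla^+)$, and $c\nni x$ gives $x\notin\nabla_2P$ by $(\nabla^-)$. By item 2, $c$ names both $\nabla_1P$ and $\nabla_2P$.

Let $g$ be $>$, and let $a,b$ name $P,Q$. Suppose that $c\ni x$ and $T(x,d,z)$ with $d\in\nm P$. Since $a\#d$ fails, $(>^+)$ gives $b\ni z$, so $z\in Q$. Hence $x\in\nm P\vartriangleright Q$. If $c\nni x$, then $(>^-)$ gives some $z\notin Q$ with $T(x,a,z)$, so $x\notin\nm P\vartriangleright Q$.

4. By item 3 and $(\mathrm{Ex}_g)$, the named sets are closed under all operations. The map $\nabla_1$ is monotone, and $\nm P\vartriangleright(\cdot)$ preserves intersections. For named $P$, the sets $\nabla_1P$ and $\nabla_2P$ have a common name, so they are equal by item 1.
\end{proof}

\subsection{Representing algebras and frames}

Let $\bA$ be either the algebra $\bF^*$ of an $\cL$-frame on $W$, or a nontrivial $\cL$-algebra represented as a field of subsets of its set $W$ of ultrafilters. Define $\bK(\bA)$ by taking $X=W$ and $Y=\bA$, with $\ni$ and $\nni$ as membership and non-membership, with $G_g$ as the graph of $g^{\bA}$, and with
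\begin{gather*}
\nu_f(x,\bar a)\text{ iff }x\in f(\bar a),\qquad x\,\nu\,a\text{ iff }x\in\nabla a,\qquad x\,\nu^c\,a\text{ iff }x\notin\nabla a,\\
T(x,a,z)\text{ iff }z\in b\text{ for all }b\in\bA\text{ with }x\in(a>b).
\end{gather*}
We put $\bF^\star:=\bK(\bF^*)$. In the monotone and conditional cases, its $\sigma_0$-reduct is the two-sorted frame associated with $\bF$ in \cite{CGPT}.

\begin{lem}\label{lem:rep}
$\bK(\bA)\models\Pi_0$ and $\bK(\bA)^\natural=\bA$.
\end{lem}

\begin{proof}
Here $a\#b$ means $a\ne b$, and (Mon) is the monotonicity of $\nabla$. Only $(>^-)$ needs an argument. If $x\notin(a>b)$, then $\{b'\mid x\in(a>b')\}$ is a filter omitting $b$. In the ultrafilter case, it extends to an ultrafilter $z$ omitting $b$. In the frame case, it has a least element, which contains a point $z\notin b$. In both cases $T(x,a,z)$ and $b\nni z$.

Each $a\in\bA$ names itself and no other set, so $\bK(\bA)^\natural$ and $\bA$ have the same elements. Their operations agree by Lemma \ref{lem:names}.3.
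\end{proof}

\section{Embedding into two-sorted normal logic}\label{sec:emb}

Let $\tau_1$ and $\tau_2$ fix the atoms and $\bot$, commute with $\wedge$, and satisfy
\begin{align*}
\tau_i(\neg\varphi)&=\neg\tau_{3-i}(\varphi), & \tau_i(\varphi>\psi)&=\nm{\tau_i\varphi}\vartriangleright\tau_i\psi,\\
\tau_i(\nabla\varphi)&=\nabla_i\tau_i(\varphi), & \tau_i(f(\bar\varphi))&=\dia{\nu_f}(\nm{\tau_i\varphi_1},\dots,\nm{\tau_i\varphi_n}).
\end{align*}
Put $\tau(\varphi\vdash\psi):=(\tau_1\varphi\vdash\tau_2\psi)$. For monotone and conditional logic, this is the translation of \cite{CGPT}. The \emph{guarded} translations $\tau_i^\circ$ and $\tau^\circ$ are obtained from these by substituting
\[p^\circ:=\dia\in\nm p\]
for each atom $p$. They do not depend on the axioms of the logic.

\begin{lem}\label{lem:transl}
Let $\bK\models\Pi_0$, let $V$ be a valuation in $\mathcal P(X)$, and put $V^\circ(p):=V(p^\circ)$. Then $V^\circ$ takes values in $\bK^\natural$. Under $V$, both $\tau_1^\circ\varphi$ and $\tau_2^\circ\varphi$ denote the value of $\varphi$ in $\bK^\natural$ under $V^\circ$. Moreover, $\bK$ validates $\tau^\circ(\xi)$ iff $\bK^\natural$ validates $\xi$.
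\end{lem}

\begin{proof}
If $V(p)$ is named, then $V^\circ(p)=V(p)$ by Lemma \ref{lem:names}.1. Otherwise $V^\circ(p)=\varnothing$, which is named. The second claim follows by induction on $\varphi$, using Lemma \ref{lem:names}.4. The third follows because every assignment $V$ in $\bK^\natural$ satisfies $V^\circ=V$.
\end{proof}

On $\bF^\star$ every set is named, so $\tau^\circ$ and $\tau$ have the same meaning there.

\section{Correspondence for arbitrary axioms}\label{sec:corr}

For a formula $\varphi$ with atoms among $p_1,\dots,p_n$, define $G_\varphi(c,\bar a)$ recursively. For $\varphi=p_i$ it is $c=a_i$. For $\varphi=g(\varphi_1,\dots,\varphi_k)$ it is
\[\exists c_1\dots\exists c_k\Big(G_g(c,\bar c)\wedge\bigwedge_jG_{\varphi_j}(c_j,\bar a)\Big).\]
With $\xi=(\varphi\vdash\psi)$ we associate the sentence
\[\pi(\xi):\qquad\forall\bar a\forall x\,\big[\exists c(G_\varphi(c,\bar a)\wedge c\nni x)\ \vee\ \exists c(G_\psi(c,\bar a)\wedge c\ni x)\big].\]
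It is primitive: its antecedent is empty, and its disjuncts follow the generation trees of $\varphi$ and $\psi$.

\begin{lem}\label{lem:corr}
If $\bK\models\Pi_0$ and $\bK\models\pi(\xi)$, then $\bK^\natural$ validates $\xi$. Conversely, if $\bA$ validates $\xi$, then $\bK(\bA)\models\pi(\xi)$.
\end{lem}

\begin{proof}
Let $a_i$ name $P_i$. By Lemma \ref{lem:names}.3 and induction, $G_\varphi(c,\bar a)$ implies that $c$ names $\varphi(\bar P)$, and likewise for $\psi$. If $x\in\varphi(\bar P)$, the first disjunct of $\pi(\xi)$ therefore fails at $\bar a,x$. The second then gives $x\in\psi(\bar P)$. For the converse, note that in $\bK(\bA)$ the formulas $G_\varphi$ and $G_\psi$ define the graphs of the term functions of $\varphi$ and $\psi$.
\end{proof}

\section{Proper display calculi for all axiomatic extensions}\label{sec:calc}

We let $\D_\Sigma:=\D(\Pi_0\cup\{\pi(\xi)\mid\xi\in\Sigma\})$, and now spell out its rules.

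\paragraph{Language.} The auxiliary connective $\ul g$, of type $\mathsf N^n\to\mathsf N$, is the structural diamond $\dia{G_g}$. The structure $\ul\varphi(\bar\Gamma)$ is obtained from $\varphi$ by underlining each connective and replacing $p_i$ by $\Gamma_i$. We write $\dia U\bar\Gamma$ for $\dia U\Gamma_1\wedge\dots\wedge\dia U\Gamma_n$, which has type $\mathsf S$ and is $\top$ if $n=0$. The variable $Z$ has type $\mathsf S$, and $\Gamma,\Delta,\Theta$ have type $\mathsf N$.

\paragraph{Propositional base.} Besides the basic rules and the rules for $U$ (Appendix \ref{app:A}), we have:
\[
\frac{\dia\in\Gamma\vdash Z\quad\dia\notin\Gamma\vdash Z}{\dia U\Gamma\vdash Z}\qquad
\frac{\dia U\ul g(\bar\Gamma)\vdash Z}{\dia U\bar\Gamma\vdash Z}\qquad
\frac{}{\dia\in\ul\bot\vdash Z}
\]
\[
\frac{\dia\notin\Gamma\vdash Z}{\dia\in\ul\neg\Gamma\vdash Z}\quad
\frac{\dia\in\Gamma\vdash Z}{\dia\notin\ul\neg\Gamma\vdash Z}\quad
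\frac{\dia\in\Gamma\wedge\dia\in\Delta\vdash Z}{\dia\in(\Gamma\,\ul\wedge\,\Delta)\vdash Z}\quad
\frac{\dia\notin\Gamma\vdash Z\quad\dia\notin\Delta\vdash Z}{\dia\notin(\Gamma\,\ul\wedge\,\Delta)\vdash Z}
\]

\paragraph{Classical connectives.}
\[
\frac{\dia{\nu_f}(\bar\Gamma)\vdash Z}{\dia\in\ul f(\bar\Gamma)\vdash Z}\qquad
\frac{\big(\dia\in\Gamma_i\wedge\dia\notin\Delta_i\vdash\bot\quad\dia\notin\Gamma_i\wedge\dia\in\Delta_i\vdash\bot\big)_{1\le i\le n}}{\dia\notin\ul f(\bar\Gamma)\wedge\dia{\nu_f}(\bar\Delta)\vdash\bot}
\]

\paragraph{Monotone connectives.}
\[
\frac{\dia\nu\Gamma\vdash Z}{\dia\in\ul\nabla\Gamma\vdash Z}\qquad
\frac{\dia{\nu^c}\Gamma\vdash Z}{\dia\notin\ul\nabla\Gamma\vdash Z}\qquad
\frac{\dia\in\Gamma\wedge\dia\notin\Delta\vdash\bot}{\dia\nu\Gamma\wedge\dia{\nu^c}\Delta\vdash\bot}
\]

\paragraph{Conditionals.}
\[
\frac{\dia\in\Gamma\wedge\dia\notin\Theta\vdash\bot\quad\dia\notin\Gamma\wedge\dia\in\Theta\vdash\bot\quad\dia\in\Delta\vdash Z}{\dia\in(\Gamma\,\ul>\,\Delta)\vdash\Theta\vartriangleright Z}\qquad
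\frac{\dia T(\Gamma,\dia\notin\Delta)\vdash Z}{\dia\notin(\Gamma\,\ul>\,\Delta)\vdash Z}
\]

\paragraph{Axiomatic extensions.} Each axiom $\xi=(\varphi\vdash\psi)$ contributes the rule
\[
r(\xi)\quad\frac{\dia\notin\ul\varphi(\bar\Gamma)\vdash Z\qquad\dia\in\ul\psi(\bar\Gamma)\vdash Z}{\dia U\bar\Gamma\vdash Z}
\]
whose size is linear in that of $\xi$. Repeated atoms and nested modalities affect only the premises, so the rule is always analytic. For instance, 4 and B give
\[
\frac{\dia\notin\ul\nabla\,\ul\nabla\Gamma\vdash Z\quad\dia\in\ul\nabla\Gamma\vdash Z}{\dia U\Gamma\vdash Z}\qquad\quad
\frac{\dia\notin\Gamma\vdash Z\quad\dia\in\ul\nabla\,\ul\neg\,\ul\nabla\,\ul\neg\Gamma\vdash Z}{\dia U\Gamma\vdash Z}.
\]

\section{Properties}\label{sec:prop}

\begin{thm}\label{thm:main}
For every set $\Sigma$ of $\cL$-sequents, $\D_\Sigma$ is a proper two-type display calculus with cut elimination and the subformula property. It is finite if $\Sigma$ is finite. Moreover:
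\begin{enumerate}
\item for every $\cL$-frame $\bF$, the rules of $\D_\varnothing$ are valid on $\bF^\star$, and $r(\xi)$ is valid on $\bF^\star$ iff $\xi$ is valid on $\bF$;
\item $\xi\in\bL(\Sigma)$ iff $\tau^\circ(\xi)$ has a cut-free derivation in $\D_\Sigma$;
\item $\tau_1^\circ\varphi$ and $\tau_2^\circ\varphi$ are interderivable for every $\varphi$.
\end{enumerate}
\end{thm}

The first assertions hold because all added rules are analytic. We prove the three items in turn.

\subsection{Soundness}
Read $U$ as the universal relation on $\bF^\star$. The rules then express the sentences of $\Pi_0$ and $\pi(\xi)$. So item 1 follows from Lemmas \ref{lem:rep} and \ref{lem:corr} with $\bA=\bF^*$.

\subsection{Completeness}
Let $\xi\in\bL(\Sigma)$, and let $\bK$ be a model of $\Pi_0\cup\pi[\Sigma]$. By Lemmas \ref{lem:names} and \ref{lem:corr}, $\bK^\natural$ is an $\cL$-algebra validating $\Sigma$, and hence $\xi$. By Lemma \ref{lem:transl}, $\bK$ validates $\tau^\circ(\xi)$. So $\tau^\circ(\xi)$ is derivable by Lemma \ref{lem:basic}.3, and cuts can be eliminated. Item 3 follows in the same way, since the two formulas have the same value on every model of $\Pi_0$.

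\subsection{Conservativity}
Let $\xi\notin\bL(\Sigma)$, and take an $\cL$-algebra $\bA$ that validates $\Sigma$ and refutes $\xi$. By Lemmas \ref{lem:rep} and \ref{lem:corr}, $\bK(\bA)$ is a model of $\Pi_0\cup\pi[\Sigma]$ with $\bK(\bA)^\natural=\bA$. It refutes $\tau^\circ(\xi)$ by Lemma \ref{lem:transl}, so this sequent is not derivable. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Non-Boolean bases}

\begin{cor}\label{cor:lattice}
Drop $\neg$ from $\cL$, let all further connectives be classical, and let $\cL$-algebras be meet-semilattices with least element and arbitrary further operations. Then $\D_\Sigma$, without the rules for $\ul\neg$, displays $\bL(\Sigma)$ via $\tau^\circ$. In particular, the logic of every variety of bounded lattice expansions of finite signature has a proper two-type display calculus, which is finite if the variety is finitely based.
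\end{cor}

\begin{proof}
In the definition of $\bK(\bA)$, use proper filters in place of ultrafilters. The map $a\mapsto\{x\mid a\in x\}$ preserves $\bot$ and $\wedge$. It is an order embedding, because if $a\nleq b$ then the principal filter of $a$ is proper and omits $b$. The proofs of Lemmas \ref{lem:names}--\ref{lem:corr} and of item 2 now apply unchanged. For the last claim, count $\top$ and $\vee$ among the classical connectives and put the lattice laws into $\Sigma$.
\end{proof}

\section{The scope of proper display calculi}\label{sec:scope}

\subsection{Finite calculi}

Kracht's theorem \cite{Kra} describes what structural rules can do in a fixed language. The next theorem, proved in Appendix \ref{app:B}, does so when the structural language may be enlarged. It involves no translation. We abbreviate ``recursively enumerable'' as r.e.

\begin{thm}\label{thm:char}
Let $\sigma$ be a finite signature and $\Lambda$ a set of $\sigma$-sequents. The following are equivalent.
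\begin{enumerate}
\item $\Lambda$ is the set of $\sigma$-sequents derivable in some finite proper display calculus whose signature extends $\sigma$, possibly by new types.
\item $\Lambda$ is the set of sequents valid on all models of some r.e.\ first-order $\sigma$-theory $\cT$.
\end{enumerate}
Given $\cT$, the calculus can be chosen so that every model of $\cT$ expands to a frame validating its rules.
\end{thm}

For example, a normal modal logic axiomatized by finitely many Sahlqvist formulas is determined by a first-order sentence \cite{Sah}. So it has a finite proper display calculus with auxiliary types, in which its formulas appear untranslated.

\begin{cor}\label{cor:re}
$\bL(\Sigma)$ is displayed via $\tau^\circ$ by a finite calculus iff it is r.e.
\end{cor}

\begin{proof}
Derivability in a finite calculus is r.e. Conversely, let $\bL=\bL(\Sigma)$ be r.e. Then so is $\cT=\Pi_0\cup\pi[\bL]$. By Theorem \ref{thm:main} and Lemma \ref{lem:basic}.3, $\tau^\circ(\xi)$ is valid on all models of $\cT$ iff $\xi\in\bL$. Apply Theorem \ref{thm:char}.
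\end{proof}

No computable translation can have a larger range. We can also determine the range of the unguarded translation.

\begin{cor}\label{cor:tau}
A logic $\bL$ is displayed via $\tau$ by a finite calculus iff there is an r.e.\ $\sigma_0$-theory $\cT$ such that $\bL$ consists of the $\xi$ with $\tau(\xi)$ valid on all models of $\cT$. This holds for the extension of M by any subset of $\{\mathrm{N},\mathrm{C},\mathrm{T},\mathrm{D},4',\mathrm{B}\}$ or of $\{\mathrm{P},4,5\}$.
\end{cor}

\begin{proof}
The equivalence is an instance of Theorem \ref{thm:char}. Let $\Sigma$ be one of the listed sets, and put $i=1$ for the first family and $i=2$ for the second. Let $\rho_i$ replace every $\nabla$ by $\nabla_i$. Each member of $\rho_i[\Sigma]$ is variable-free or Sahlqvist; for 4, this is so after contraposing and substituting $\neg p$ for $p$. Let $\cT$ consist of (Mon) and the first-order correspondents of $\rho_i[\Sigma]$.

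On a model of $\cT$, the algebra $(\mathcal P(X),\nabla_i)$ validates $\Sigma$, and hence $\bL(\Sigma)$. Lemma \ref{lem:names}.2 and induction give $\tau_1\varphi\subseteq\rho_i\varphi\subseteq\tau_2\varphi$ for all $\varphi$. So $\tau(\xi)$ is valid whenever $\xi\in\bL(\Sigma)$.

Conversely, each of the listed logics is complete for its monotone neighbourhood frames \cite[Chapter 10]{Han}. If such a frame $\bF$ refutes $\xi$, then $\bF^\star$ is a model of $\cT$ refuting $\tau(\xi)$.
\end{proof}

\subsection{The translation has to be changed}

Let GL be the extension of M by N, C and L\"ob's axiom, in the form $\Diamond p\wedge\nabla(p\to\Diamond p)\vdash\bot$.

\begin{prop}\label{prop:GL}
No proper display calculus, finite or infinite, in any signature extending $\sigma_0$, displays GL via $\tau$.
\end{prop}

\begin{proof}
Suppose that one does. By Lemma \ref{lem:basic}, it is sound and complete for an elementary class $\mathcal K$. Put $dP:=X\setminus\nabla_2(X\setminus P)$. The map $d$ is monotone, and $\tau_1(\Diamond\varphi)=d\,\tau_1(\varphi)$.

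For each $n$, the formula $\Diamond p_0\wedge\nabla\bigwedge_{i<n}(p_i\to\Diamond p_{i+1})$ is satisfiable on a finite strict linear order, so it is GL-consistent. Its $\tau_1$-translation is therefore satisfiable in $\mathcal K$. Thus some frame in $\mathcal K$ has elements $x,a$ and sets $P_i$ with
\[x\in dP_0,\qquad x\,\nu\,a,\qquad\forall z\,(a\ni z\wedge z\in P_i\to z\in dP_{i+1})\quad(i<n).\]
These conditions are first-order. By compactness, they hold for all $i$ simultaneously in some member of $\mathcal K$. Interpret $p$ as $\bigcup_iP_i$. By monotonicity of $d$, the point $x$ satisfies $\tau_1(\Diamond p\wedge\nabla(p\to\Diamond p))$. So the translation of L\"ob's axiom is not derivable, a contradiction.
\end{proof}

\subsection{The structural language has to be enlarged}

Let $\nabla$ be the only further connective, so that $\sigma_0$ consists of $\ni,\nni,\nu,\nu^c$. The following sequent belongs to $\bL(\{\mathrm C\})$ for every $n\geq1$:
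\[\mathrm C_n:\qquad\nabla p_1\wedge\dots\wedge\nabla p_n\vdash\nabla(p_1\wedge\dots\wedge p_n).\]

\begin{prop}\label{prop:C}
Consider a finite proper display calculus in the signature $\sigma_0$ whose rules are valid on $\bF^\star$ whenever $\bF$ validates $\mathrm C$. For all large $n$, it derives neither $\tau(\mathrm C_n)$ nor $\tau^\circ(\mathrm C_n)$.
\end{prop}

\begin{proof}
Let $n\ge2$ exceed the number of universal variables in the primitive sentence of each rule. Define $\bK$ by $X=\{1,\dots,n\}$ and $Y=\{a_0,\dots,a_n,\infty\}$, where $a_0=\varnothing$ and $a_i=X\setminus\{i\}$ for $i\geq 1$. On the $a_i$, the relations $\ni$ and $\nni$ are membership and non-membership. Let $x\,\nu\,a_i$ iff $i\ge1$, and $x\,\nu^c\,a_i$ iff $i=0$. The element $\infty$ is related to every point by all four relations.

Under $V(p_i)=a_i$ we have $V(p_i^\circ)=a_i$, $\nabla_1a_i=X$ and $\nabla_2\bigcap_{i\geq1}a_i=\nabla_2\varnothing=\varnothing$. So $\bK$ refutes both translations of $\mathrm C_n$. It remains to show that $\bK$ satisfies the sentence $\forall\bar x(\alpha\to\beta)$ of each rule.

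Let $u$ be an assignment satisfying $\alpha$ in $\bK$. Choose $j\ge1$ such that $a_j$ is not a value of $u$. Let $S$ be the set of variables of type $\mathsf S$ in $\bar x$, let $S'=\{x'\mid x\in S\}$ be a copy of it, and put
\[W:=S\sqcup S'\sqcup X\sqcup\{*\}.\]
Let $w^+:=w'$ for $w\in S$, and $w^+:=j$ otherwise. The frame $\bF$ on $W$ with $\nabla P=\{w\mid w^+\in P\}$ validates C.

Define $h:W\to X$ to be $u$ on $S$, the identity on $X$, and constantly $j$ elsewhere. Then $h$ is onto, and $h(w^+)=j$ for all $w$. Extend $h$ to $\mathcal P(W)$ by sending $h^{-1}(a_i)$ to $a_i$ for $i\ne j$, and every other set to $\infty$. For $i\ne j$, we have $w^+\in h^{-1}(a_i)$ iff $i\ge1$. So $h$ preserves and reflects all four relations at the sets $h^{-1}(a_i)$ with $i\neq j$. By the choice of $\infty$, it is a homomorphism $\bF^\star\to\bK$.

We lift $u$ to an assignment $u'$ in $\bF^\star$. Put $u'(x)=x$ for $x\in S$, and $u'(y)=h^{-1}(a_i)$ if $u(y)=a_i$. If $u(y)=\infty$, put
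\[u'(y)=\{*\}\cup\{x\mid y\ni x\text{ occurs in }\alpha\}\cup\{x'\mid x\,\nu\,y\text{ occurs in }\alpha\}.\]
This set contains $*$ but not $j$, so it is not a preimage under $h$. Hence $h\circ u'=u$. Since $\alpha$ is a forest, at most one atom links any given $x$ and $y$. It follows that $u'$ satisfies $\alpha$. By hypothesis, $u'$ satisfies $\beta$. As $\beta$ is positive existential, it is preserved by $h$, and so $u$ satisfies $\beta$.
\end{proof}

The proposition applies to the calculus given for C in \cite{CGPT}. Completeness is verified there by deriving the translations of the axioms and of the Hilbert rules. Chaining such derivations needs $\tau_2\varphi\vdash\tau_1\varphi$, which that calculus does not provide, and indeed it misses $\tau(\mathrm C_n)$ for large $n$. In our calculi this step is supplied by Theorem \ref{thm:main}.3.

\section{Conclusions and further directions}\label{sec:concl}

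\paragraph{Present contributions.} One translation and one base calculus per signature capture all axiomatic extensions, and finite calculi exist for exactly the r.e.\ ones. Taking a single unary classical connective gives the modular account of classical modal logic asked for in \cite{CGPT}, with monotonicity expressed by the analytic rule $r(f(p\wedge q)\vdash fp)$. Corollary \ref{cor:lattice} gives calculi for the lattice-based logics proposed there, by translation into a Boolean two-type logic.

\paragraph{Proof search.} Analyticity is meant throughout in Belnap's sense. It restricts the formulas of a derivation, but not its structures, and our rules can build names of arbitrary complexity. No decision procedure follows. None could follow in this generality, since some finitely axiomatized modal logics are undecidable \cite{Isa}. It would be useful to know for which axioms the rules for $(\mathrm{Ex}_g)$ can be restricted to boundedly many names.

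\paragraph{The unguarded translation.} The criterion in Corollary \ref{cor:tau} is semantic. We do not know a syntactic one. Nor have we determined whether it holds for all mixtures of the two families of axioms listed there, although Theorem \ref{thm:main} covers these mixtures via $\tau^\circ$.

\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:A}

\paragraph{Item 1.} Read a sequent $Z_1\vdash Z_2$ as $Z_1\wedge\neg Z_2=\varnothing$. Push negations inwards, and replace each variable in succedent position by its complement. An analytic rule then becomes
\[t_1=\dots=t_m=\varnothing\ \Longrightarrow\ t=\varnothing,\]
where the terms are built from variables, $\top$, $\wedge$ and diamonds, and no variable occurs twice in $t$.

The condition $t\neq\varnothing$ says that a certain tree $\alpha$ is realized with, for each variable $Z$, a designated node $x_Z$ lying in $Z$. Similarly, $t_j\ne\varnothing$ says that a tree $\gamma_j$ is realized subject to conditions $y\in Z$. Replacing these conditions by $y=x_Z$ gives $\beta_j$. The rule implies $\forall\bar x(\alpha\to\bigvee_j\beta_j)$, by taking $Z=\{x_Z\}$. The sentence implies the rule because the $t_j$ are monotone.

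Every primitive sentence in which $\alpha$ and all $\gamma_j$ are trees arises in this way. Choose roots, attach a variable $Z_x$ to each node $x$ of $\alpha$, and attach it to a node $y$ of $\gamma_j$ whenever $y=x$ occurs in $\varepsilon_j$. Read off the terms from the leaves upwards. The rule infers $t\vdash\bot$ from the premises $t_j\vdash\bot$.

\paragraph{Item 2.} Soundness is routine. For completeness, take the Lindenbaum algebra of the calculus. It is a many-sorted Boolean algebra with operators that satisfies the rules. By the display postulates, the diamonds of each symbol $R$ are conjugate, so they determine one closed relation on ultrafilters. By the J\'onsson--Tarski theorem \cite{JT}, the algebra embeds into the complex algebra of the resulting frame. This frame therefore refutes every underivable sequent.

We check that it satisfies the sentence of each rule. Let a tuple of ultrafilters realize $\alpha$. For every choice of elements $a_Z\in x_Z$ we have $t(\bar a)\ne0$, and so $t_j(\bar a)\ne0$ for some $j$. These choices are closed under finite meets and the $t_j$ are monotone, so a single $j$ works for all of them. For each $\bar a$, consider the realizations of $\gamma_j$ in which every node attached to $Z$ contains $a_Z$. They form a nonempty closed subset of a product of Stone spaces, and these subsets are downward directed. By compactness they have a common element. In it, every node attached to $Z$ equals $x_Z$, so $\beta_j$ holds.

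\paragraph{Item 3.} Add a relation $U$ for each pair of types, with the sentences
\begin{gather*}
U(x,x),\qquad U(x,y)\to U(y,x),\qquad U(x,y)\wedge U(y,z)\to U(x,z),\\
R(x_0,\dots,x_n)\to U(x_0,x_i)\qquad(R\in\sigma,\ i\le n).
\end{gather*}
By the proof of item 1, these are given by analytic rules. A model of them is the disjoint union of its $U$-classes. It validates a $\sigma$-sequent iff every class does.

Now take a sentence of $\Pi$. If it has no universal variable, replace it by copies with a dummy variable of each type. Add $U$-atoms to $\alpha$ until it becomes a tree. In each disjunct, add a new node, equate it with some universal variable, and join every component of $\gamma_j$ to it by a $U$-atom. The new sentence is given by an analytic rule. It holds in a model of the $U$-sentences iff the original sentence holds in every class.

Let $\D(\Pi)$ have all these rules. The claim follows from item 2. That item also allows a rule to be replaced by any rule equivalent to it on the models of the $U$-sentences, as we did in Section \ref{sec:calc}.\qed

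\section{Proof of Theorem \ref{thm:char}}\label{app:B}

In model-theoretic arguments we regard types as unary predicates, so that empty domains cause no difficulty.

\subsection{From calculi to theories}

By Lemma \ref{lem:basic}, a finite calculus is sound and complete for the models of one first-order sentence $\zeta$. The set $\cT$ of $\sigma$-consequences of $\zeta$ is r.e. Every model of $\zeta$ satisfies $\cT$, so the sequents valid on all models of $\cT$ belong to $\Lambda$.

Conversely, by compactness, any model $\bK$ of $\cT$ is elementarily equivalent to the reduct of a model of $\zeta$. By the Keisler--Shelah theorem, some ultrapower of $\bK$ expands to a model of $\zeta$, and so validates $\Lambda$. By \L o\'s's theorem, $\bK$ validates $\Lambda$.

\subsection{Computable side conditions}

For the other direction, add a type $\mathsf I$ with relations $\Zero$ and $\Suc$, and the primitive sentences $\exists i\,\Zero(i)$ and $\forall i\exists j\,\Suc(i,j)$. In a model of them, fix \emph{numerals} $\hat0,\hat1,\dots$, not necessarily distinct, with $\Zero(\hat 0)$ and $\Suc(\hat n,\widehat{n+1})$. A frame is \emph{standard} if $\mathsf I$ is $\mathbb N$ with its zero and successor.

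A \emph{scheme} is a primitive sentence $\forall\bar w(\alpha\to\beta)$ together with an r.e.\ condition $E$ on those variables $\bar\imath$ in $\bar w$ that have type $\mathsf I$. It \emph{holds on numerals} if $\alpha\to\beta$ holds whenever $\bar\imath$ is assigned the numerals of a tuple in $E$.

\begin{lem}\label{lem:scheme}
For each scheme there are finitely many primitive sentences, with new relation symbols, such that:
\begin{enumerate}
\item the scheme holds on numerals in all their models;
\item every standard frame in which it holds on numerals expands to a model of them.
\end{enumerate}
\end{lem}

\begin{proof}
Take a register machine that halts on input $(\bar n,0,\dots,0)$ iff $\bar n\in E$. For each state $q$, add a relation $Q_q(\bar w,\bar r)$, where $\bar r$ lists the registers. Take the sentences
\[\alpha\wedge\Zero(z)\to Q_{\mathrm{start}}(\bar w,\bar\imath,z,\dots,z),\qquad Q_{\mathrm{halt}}(\bar w,\bar r)\to\beta.\]
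For an instruction at $q$ that increments $r_j$ and goes to $q'$, take
\[Q_q(\bar w,\bar r)\wedge\Suc(r_j,r')\to Q_{q'}(\bar w,\bar r[r'/r_j]).\]
For an instruction that goes to $q'$ if $r_j=0$, and otherwise decrements $r_j$ and goes to $q''$, take
\begin{gather*}
Q_q(\bar w,\bar r)\wedge\Zero(r_j)\to Q_{q'}(\bar w,\bar r),\\
Q_q(\bar w,\bar r)\wedge\Suc(r',r_j)\to Q_{q''}(\bar w,\bar r[r'/r_j]).
\end{gather*}
All antecedents are forests. For item 1, follow the halting run on numerals. For item 2, let $Q_q(\bar w,\bar r)$ hold iff $\bar w$ satisfies $\alpha$ and the machine reaches $(q,\bar r)$ from input $(\bar\imath,0,\dots,0)$.
\end{proof}

\subsection{From theories to calculi}

Let $\cT$ be r.e. We write down schemes that allow a model of $\cT$ to be built above any countable frame satisfying them.

A \emph{description} is a pair $e=(\bar s,\theta)$. Here $\bar s=(s_0,\dots,s_{k-1})$ is a list of $\sigma$-types, and $\theta$ is a first-order $\sigma$-formula whose free variables are among $v_0,\dots,v_{k-1}$, of those types. We identify descriptions with their numerical codes. We write $e\Vdash\chi$ for the r.e.\ condition $\cT\models\forall v_0\dots\forall v_{k-1}(\theta\to\chi)$.

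Add a type $\mathsf H$ and relations $\Sat(h,e)$, $\Ext(h,h')$ and $\At(h,i,x)$, the last one for each $\sigma$-type of $x$. Here $h,h'$ have type $\mathsf H$, and $e,i$ have type $\mathsf I$. Put
\[\New(h,e',\bar k,\bar x):=\exists h'\Big(\Ext(h,h')\wedge\Sat(h',e')\wedge\bigwedge_l\At(h',k_l,x_l)\Big).\]
In the schemes below, each side condition tacitly says that $e=(\bar s,\theta)$, that $k$ is the length of $\bar s$, and that all descriptions and formulas mentioned are well typed.
\begin{enumerate}
\item[(S1)] $\exists h\,\Sat(h,e)$, provided $\bar s$ is empty and $\theta=\top$.
\item[(S2)] $\Ext(h,h')\wedge\At(h,i,x)\to\At(h',i,x)$.
\item[(S3)] $\Sat(h,e)\to\bot$, provided $e\Vdash\bot$.
\item[(S4)] $\Sat(h,e)\to\Sat(h,e')\vee\Sat(h,e'')$, provided $e'=(\bar s,\theta\wedge\chi)$ and $e''=(\bar s,\theta\wedge\neg\chi)$ for some $\chi$.
\item[(S5)] For each type $s$, with $x$ of type $s$: $\Sat(h,e)\to\exists x\,\New(h,e',k,x)$, provided $e'=(\bar ss,\theta\wedge\chi)$ for some $\chi$ with $e\Vdash\exists v_k\chi$.
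\item[(S6)] For each type $s$, with $x$ a universal variable of type $s$: $\Sat(h,e)\to\New(h,e',k,x)$, provided $e'=(\bar ss,\theta)$.
\item[(S7)] For each $R\in\sigma$, with list of types $\bar s'$, and each coordinate $j$:
\[\Sat(h,e)\wedge\At(h,i,x_j)\wedge R(x_0,\dots,x_n)\to\New(h,e',\bar k,\bar x),\]
provided $i<k$, $k_l=k+l$ for $l\le n$, and
\[e'=\big(\bar s\bar s',\ \theta\wedge R(v_{k_0},\dots,v_{k_n})\wedge v_i=v_{k_j}\big).\]
\item[(S8)] For each $R$ that belongs to $\sigma$ or is the equality of a type:
\[\Sat(h,e)\wedge\bigwedge_{l\le n}\At(h,i_l,x_l)\to R(x_0,\dots,x_n),\]
provided all $i_l<k$ and $e\Vdash R(v_{i_0},\dots,v_{i_n})$.
\end{enumerate}
These are finitely many schemes, and their underlying sentences are primitive. Let $\Pi$ consist of the two sentences on $\mathsf I$ and the sentences that Lemma \ref{lem:scheme} provides for the schemes.

\begin{lem}\label{lem:expand}
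Every model of $\cT$ expands to a model of $\Pi$.
\end{lem}

\begin{proof}
Take $\mathsf I$ standard, and let $\mathsf H$ consist of the finite lists of elements of the model. Let $\Ext(h,h')$ say that $h$ is an initial segment of $h'$, and $\At(h,i,x)$ that $x$ is entry $i$ of $h$. Let $\Sat(h,(\bar s,\theta))$ say that $h$ has types $\bar s$ and satisfies $\theta$. Then (S1)--(S8) hold on numerals, and Lemma \ref{lem:scheme}.2 applies.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\bK$ be a countable model of $\Pi$. There are a model $\mathbb G$ of $\cT$ and a surjective homomorphism $\eta$ from $\mathbb G$ to the $\sigma$-reduct of $\bK$ with the following back property. If $R(\bar x)$ holds in $\bK$ and $x_j=\eta(u)$, then $R(\bar u)$ holds in $\mathbb G$ for some $\bar u$ with $u_j=u$ and $\eta(\bar u)=\bar x$.
\end{lem}

\begin{proof}
We build a sequence of stages. A stage consists of an element $h$ of type $\mathsf H$, a description $e=(\bar s,\theta)$ and elements $z_0,\dots,z_{k-1}$ of $\bK$ of types $\bar s$, such that
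\[\Sat(h,\hat e)\qquad\text{and}\qquad\At(h,\hat\imath,z_i)\quad(i<k).\]
The first stage is given by (S1). By (S4)--(S7) respectively, we can pass to a next stage that carries out any one of the following tasks.
\begin{enumerate}
\item Given a formula $\chi$ in the variables introduced so far, add $\chi$ or $\neg\chi$ as a conjunct of $\theta$.
\item Given a conjunct $\exists v\chi(v)$ of $\theta$, append a new element $z_k$ and add the conjunct $\chi(v_k)$.
\item Append a given element of the $\sigma$-reduct of $\bK$ to the list $\bar z$.
\item Given a tuple $\bar x$ with $R(\bar x)$ and $x_j=z_i$, append $\bar x$ to $\bar z$ and add the conjuncts $R(v_k,\dots,v_{k+n})$ and $v_i=v_{k+j}$.
\end{enumerate}
By (S2), the earlier facts $\At(h,\hat\imath,z_i)$ persist. Only countably many tasks arise, so we can arrange that each is eventually carried out.

Let $\Theta$ be the set of all conjuncts added, and regard the $v_i$ as constants. By (S3) and compactness, $\cT\cup\Theta$ is consistent. It is complete by the first task and has witnesses by the second. Its term model $\mathbb G$ therefore satisfies $\cT$, has the classes $[v_i]$ as elements, and satisfies an atomic sentence iff that sentence belongs to $\Theta$.

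Put $\eta[v_i]:=z_i$. By (S8), $\eta$ is well defined and a homomorphism. The third task makes it surjective, and the fourth gives the back property.
\end{proof}

A $\sigma$-sequent valid on all models of $\Pi$ is valid on all models of $\cT$, by Lemma \ref{lem:expand}. Conversely, suppose that a $\sigma$-sequent fails on a model of $\Pi$. By the L\"owenheim--Skolem theorem, it fails on a countable one. Take $\mathbb G$ and $\eta$ as in Lemma \ref{lem:cover}. The map $\eta^{-1}$ is injective on subsets and commutes with the Boolean operations and all diamonds. So the sequent fails on $\mathbb G$.

By Lemma \ref{lem:basic}.3, the finite calculus $\D(\Pi)$ thus derives exactly the $\sigma$-sequents valid on all models of $\cT$. The last assertion of the theorem follows from Lemma \ref{lem:expand}.\qed

\end{document}
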